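\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Om{\Omega}
\def\pp{\partial}
\def\nh{\nabla_H}
\def\Dh{\Delta_H}
\def\TT{\mathcal{T}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}

\begin{document}

\title[Primitive Equations With Eddy Transport]
{Global Well-posedness of the $3D$ Primitive Equations With
Unregularized Gent--McWilliams Eddy Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ocean climate models represent unresolved eddies by the
Gent--McWilliams transport, an additional incompressible velocity
built from the slope of the surfaces of constant density. This
velocity is singular where the stratification vanishes, and global
well-posedness has been known only after the slope is regularized.
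We prove that no regularization is needed. In a horizontally periodic
channel, the three-dimensional primitive equations with horizontal
viscosity and this transport have a unique global strong solution for
compatible, stably stratified $H^3$ data of any size. The
stratification does not degenerate in finite time. Vertical viscosity
and vertical heat diffusion may be present or absent. Without heat
diffusion the density is only rearranged. In that case we also prove
global well-posedness for every bounded, weakly stable initial density,
including fronts, mixed layers and outcropping density surfaces, and
we show that the density converges to its sorted state.
\end{abstract}

\maketitle

\section{Introduction} \label{S-1}

The primitive equations are the dynamical core of ocean climate models.
Most of these models do not resolve the turbulent eddies, whose effect
on the temperature (or density) must therefore be parametrized. The
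mathematical theory has mostly used a linear diffusion, in all or in
some of the coordinate directions. The models themselves do something
else. Eddies stir the ocean along surfaces of constant density, called
isopycnals, and hardly at all across them. For this reason Gent and
McWilliams \cite{GM90} represented the eddies by an additional
incompressible velocity $(v^*,w^*)$, which flattens the isopycnals
without mixing (see also \cite{GWMM95}, \cite{GR98}). In dimensionless
form the resulting system is
\begin{align}
&\pp_t v+(v\cdot\nh)v+w\,\pp_z v+f_0\vec k\times v+\nh p
   =\nu\Dh v+\nu_z\pp_z^2v, \label{EQ-1}\\
&\pp_zp+T=0, \label{EQ-2}\\
&\nh\cdot v+\pp_zw=0, \label{EQ-3}\\
&\pp_tT+(v+v^*)\cdot\nh T+(w+w^*)\,\pp_zT=\mu\,\pp_z^2T, \label{EQ-4}\\
&v^*=-\kappa\,\pp_zL,\qquad w^*=\kappa\,\nh\cdot L,\qquad
  L=-\frac{\nh T}{\pp_zT}. \label{EQ-5}
\end{align}
Here $x\in M=(\mathbb R/\mathbb Z)^2$ is the horizontal variable,
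$(x,z)\in\Om=M\times(-1,0)$, and $\nh$, $\Dh$ act on $x$. The unknowns
are the horizontal velocity $v$, the vertical velocity $w$, the pressure
$p$, and the temperature or density variable $T$. With the sign in
\eqref{EQ-2}, the fluid is stably stratified when $\pp_zT<0$. The vector
$L$ is the slope of the isopycnals and $f_0$ is the Coriolis parameter.
The constant coefficients satisfy
\[
\nu>0,\qquad \kappa>0,\qquad \nu_z\ge0,\qquad \mu\ge0 .
\]
We take the boundary conditions of Cao and Titi \cite{CT12},
\begin{equation}\label{BC}
w=0,\quad \pp_zv=0\quad\text{at } z=0,-1;\qquad
T|_{z=0}=0,\quad T|_{z=-1}=1,
\end{equation}
and initial data $(v_0,T_0)$. These conditions give $L=0$ and $w^*=0$ on
the top and the bottom.

For $\kappa=0$ the theory is well developed. Lions, Temam and Wang
\cite{LTW92} constructed weak solutions. Global strong solutions with
full viscosity and full diffusion were obtained by Cao and Titi
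\cite{CT07}, Kobelkov \cite{KO07}, and Kukavica and Ziane \cite{KZ07}.
Cao and Titi \cite{CT12} then showed that vertical heat diffusion is
enough to prevent blow-up. Cao, Li and Titi completed this result
\cite{CLT14}, and later removed the vertical viscosity, keeping either
horizontal \cite{CLT16} or vertical \cite{CLT20} heat diffusion. See
\cite{WZ26} for a recent result with topography. All these theorems need
a diffusion that mixes different values of $T$. For local theory without
heat diffusion see \cite{LWD26}.

Much less is known for $\kappa>0$. Equation \eqref{EQ-4} then reads
\begin{equation}\label{ND}
\pp_tT+v\cdot\nh T+w\,\pp_zT
=\kappa\big(\Dh T+2L\cdot\nh\pp_zT+|L|^2\pp_z^2T\big)+\mu\,\pp_z^2T .
\end{equation}
Its coefficients are singular where $\pp_zT=0$, and vertical shear tends
to produce such points by overturning the isopycnals. For $\mu=0$ the
equation is also degenerate in the direction of $\nabla T$. The closest
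earlier result is due to Korn and Titi \cite{KT24}. They proved global
well-posedness of the fully viscous equations with Gent--McWilliams
transport and Redi's isopycnal diffusion \cite{RE82}, provided that the
slope is computed from a regularized density. Bianchini and Duch\^ene
\cite{BD24} studied an inviscid model with unregularized
Gent--McWilliams terms, locally in time. To our knowledge, no global
regularity theorem for large data was available for
\eqref{EQ-1}--\eqref{EQ-5}, even with $\nu_z,\mu>0$.

We prove such a theorem for all $\nu_z\ge0$ and $\mu\ge0$
(Theorems \ref{T-MAIN} and \ref{T-UNIQ}). In particular, the
three-dimensional primitive equations are globally regular with no
vertical viscosity and no diffusion at all, once the eddy transport
\eqref{EQ-5} is present, however small $\kappa>0$ is. Salinity and Redi
diffusion can be added when the equation of state is linear
(Corollary \ref{C-SAL}). For $\mu=0$ we go beyond smooth data and
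isopycnal boundaries: the problem is globally well posed for every
bounded $T_0$ that is nonincreasing in $z$, and $T$ converges to the
sorted state of Lorenz \cite{LO55} (Theorem \ref{T-ROUGH}). We do not
treat heat sources, or the nonlinear equations of state allowed in
\cite{KT24}. Our bounds are not uniform as $\kappa\to0$.

The proof keeps the momentum equation in the variables $(x,z)$ and
rewrites the temperature equation as an equation for the height $\eta$ of
the isopycnals. It is well known that \eqref{EQ-5} acts on this height
as a horizontal diffusion \cite{GM90}, \cite{GWMM95}, \cite{BD24}. We
use two further facts. First, the energy inequality controls $\nh\eta$,
and $\nh\eta$ controls the buoyancy force uniformly in $z$. The velocity
can therefore be estimated without any bound on the stratification. Here
we use the two-dimensional character of the surface pressure, as in
\cite{CT07}, and the combination of $L^q$ bounds of size $\sqrt q$ with a
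logarithmic inequality, as in \cite{CW13}, \cite{CLT16}. Second, the
layer thickness and the slope solve parabolic equations in divergence
form whose sources contain only the velocity and the slope and thickness
themselves. A De Giorgi--Stampacchia iteration then rules out overturning.

In section \ref{S-2} we give this formulation and collect the
inequalities that we need. Section \ref{S-3} contains the {\it a priori}
estimates and the global existence theorem. Section \ref{S-4} deals with
uniqueness and with the dependence on the data and on $\mu$. In section
\ref{S-5} we treat general stable data and the behavior for large time.

\section{Functional setting and Formulation} \label{S-2}

\subsection{Equivalent Formulation}

Write $u=(v,w)$ and $\overline g=\int_{-1}^0g\,dz$. Equations
\eqref{EQ-2}, \eqref{EQ-3} and \eqref{BC} give
\begin{equation}\label{WP}
w=-\int_{-1}^z\nh\cdot v\,d\xi,\quad \nh\cdot\overline v=0,\quad
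p=p_s(x,t)+P,\quad P=-\int_{-1}^zT\,d\xi .
\end{equation}
Let $\mathcal Q$ be the orthogonal projection of $L^2(M)^2$ onto
gradients. Averaging \eqref{EQ-1} in $z$, we find
\begin{equation}\label{PS}
\nh p_s=-\mathcal Q\big[\nh\cdot\overline{v\otimes v}
+f_0\vec k\times\overline v+\nh\overline P\big].
\end{equation}

Suppose that $\pp_zT<0$. For $s\in[-1,0]$ define the height $\eta$ and the
thickness $\sigma$ by
\[
T(x,\eta(x,s,t),t)=-s,\qquad \sigma=\pp_s\eta>0 .
\]
Thus $(x,s)$ also ranges over $\Om$, with $\eta=-1$ at $s=-1$ and $\eta=0$
at $s=0$. For a function $g(x,z,t)$ put
$g^\eta(x,s,t)=g(x,\eta(x,s,t),t)$. Derivatives of functions of $(x,s,t)$
are always taken in these variables. By the chain rule,
\[
(\pp_zT)^\eta=-\frac1\sigma,\quad (\nh T)^\eta=\frac{\nh\eta}\sigma,\quad
(\pp_tT)^\eta=\frac{\pp_t\eta}\sigma,\quad
(\pp_z^2T)^\eta=-\frac1\sigma\,\pp_s\frac1\sigma .
\]
Also $L^\eta=\nh\eta$, and so
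$(w^*-v^*\cdot L)^\eta=\kappa(\nh\cdot L+L\cdot\pp_zL)^\eta=\kappa\Dh\eta$.
Multiplying \eqref{EQ-4} by $\sigma$, we see that it is equivalent to
\begin{equation}\label{ETA}
\pp_t\eta+\nh\cdot U=\kappa\Dh\eta-\mu\,\pp_s\frac1\sigma,\qquad
U(x,s,t)=\int_{-1}^{\eta(x,s,t)}v(x,z,t)\,dz,
\end{equation}
because $\nh\cdot U=v^\eta\cdot\nh\eta-w^\eta$. One recovers $T$ and $P$
from
\begin{equation}\label{TP}
T=\big|\{s\in(-1,0):\eta(x,s,t)>z\}\big|,\qquad
P=-\int_{-1}^0\big(1+\min\{z,\eta\}\big)\,ds .
\end{equation}
In particular,
\begin{equation}\label{GP}
\nh P=-\int_{\{s:\,\eta<z\}}\nh\eta\,ds .
\end{equation}
Finally, let
\[
a=\frac{\mu}{\sigma^2},\qquad \LL=\pp_t-\kappa\Dh-\pp_s(a\,\pp_s\,\cdot\,).
\]
We differentiate \eqref{ETA}, use $\pp_sU=\sigma v^\eta$, and obtain
\begin{equation}\label{DER}
\LL\sigma=-\nh\cdot(\sigma v^\eta),\qquad
\LL\,\pp_{x_i}\eta=\pp_{x_i}\big(w^\eta-v^\eta\cdot\nh\eta\big),\quad i=1,2.
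\end{equation}

\subsection{Functional spaces and inequalities}

We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$, in the variables $(x,z)$
or $(x,s)$, and $\nabla$ for the full spatial gradient. Let $H^k_e$ and
$H^k_o$ be the restrictions to $\Om$ of the functions in
$H^k(M\times\mathbb R/2\mathbb Z)$ that are even, respectively odd, in the
last variable. As in \cite{CLT16}, we impose \eqref{BC} by asking that
$v\in H^k_e$ and $T+z\in H^k_o$. The equations preserve this symmetry. For
$k=3$ it amounts to \eqref{BC} together with $\pp_z^2T=0$ on the boundary,
which is the natural compatibility condition when $\mu>0$. The functions
$w$, $L$ and $\eta-s$ are then odd, and $\sigma$ is even. Hence Sobolev
inequalities may be applied on the doubled torus, and the boundary terms
in our integrations by parts vanish unless we display them.

Put $\|g\|_*^2=\int_{-1}^0\|g(\cdot,z)\|_{L^4(M)}^2\,dz$. The inequalities
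of H\"older, Ladyzhenskaya and Minkowski give
\begin{gather}
\|g\|_*\le\|g\|_4,\qquad
\|g\|_*^2\le C\|g\|_2\big(\|g\|_2+\|\nh g\|_2\big),\label{LAD}\\
\Big\|g\int_{-1}^z f\,d\xi\Big\|_2\le\|f\|_*\|g\|_*,\qquad
\big\|\,\overline{|fg|}\,\big\|_{L^2(M)}\le\|f\|_*\|g\|_* .\label{ANI}
\end{gather}
Since $\sum_{\xi\in\mathbb Z^2,\,n\in\mathbb Z}
(1+|\xi|^2)^{-1}(1+|\xi|^2+n^2)^{-1}<\infty$, Fourier series give
\begin{equation}\label{EMB}
\|g\|_\infty\le C\big(\|g\|_{H^1}+\|\nh g\|_{H^1}\big).
\end{equation}
We also need a logarithmic inequality of the type used in \cite{CLT16}:
\begin{equation}\label{LOG}
\|g\|_\infty^2\le C\Big(1+\sup_{q\ge4}\frac{\|g\|_q^2}{q}\Big)
\log\big(e+\|g\|_{W^{1,4}}^2\big).
\end{equation}
To prove it, compare $g$ with its averages over balls of radius $r$.
Morrey's inequality gives
$\|g\|_\infty\le Cr^{1/4}\|g\|_{W^{1,4}}+Cr^{-3/q}\|g\|_q$. Now take
$q=4\log(e+\|g\|_{W^{1,4}})$ and $r=e^{-q}$.

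We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\nabla^jg\|_{2m/j}\le C\|g\|_\infty^{1-j/m}\|g\|_{H^m}^{j/m},
\qquad 0\le j\le m,
\end{equation}
and the Moser product and commutator estimates that follow from it
\cite[Chapter 13]{TA11}.

\begin{lemma}\label{L-COMP}
Suppose that $|\nh\eta|+\sigma+\sigma^{-1}\le B$, and let $m\ge1$. Then,
with $C$ depending only on $B$ and $m$,
\[
\|g^\eta\|_{H^m}\le C\big(\|g\|_{H^m}+\|g\|_\infty\|\eta\|_{H^{m+1}}\big),
\qquad C^{-1}\|\eta\|_{H^m}\le\|T\|_{H^m}\le C\|\eta\|_{H^m}.
\]
\end{lemma}

\begin{proof}
The map $(x,s)\mapsto(x,\eta)$ has Jacobian $\sigma$, so it changes $L^q$
norms by bounded factors. A derivative of $g^\eta$ of order $m$ is a sum of
terms $(\nabla^jg)^\eta\prod_i\nabla^{m_i}(\nabla\eta)$ with
$j+\sum m_i=m$. H\"older's inequality and \eqref{GN}, applied to $g$ and to
$\nabla\eta$, give the first bound. Similarly, $(\nabla^mT)^\eta$ is a sum
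of terms $\Gamma(\nabla\eta)\prod_i\nabla^{m_i}(\nabla\eta)$, with $\Gamma$
smooth for $\sigma>0$ and $\sum m_i=m-1$. Since $\|\sigma\|_2\ge1$, this
gives $\|T\|_{H^m}\le C\|\eta\|_{H^m}$. The reverse bound follows by
exchanging the roles of $\eta$ and $-T$.
\end{proof}

\section{Global existence of strong solutions} \label{S-3}

\begin{theorem}\label{T-MAIN}
Let $\nu,\kappa>0$ and $\nu_z,\mu\ge0$, and let $k\ge3$ be an integer.
Suppose that
\[
v_0\in H^k_e,\quad \nh\cdot\overline v_0=0,\qquad
T_0+z\in H^k_o,\quad \pp_zT_0<0\ \text{ on }\overline\Om .
\]
Then system \eqref{EQ-1}--\eqref{BC} has a solution for all $t\ge0$ with
these initial data. For every $\TT>0$,
\begin{gather*}
(v,T+z)\in L^\infty(0,\TT;H^k_e\times H^k_o)\cap C([0,\TT];H^{k-1}),\qquad
\nh v\in L^2(0,\TT;H^k),\\
\sup_{\Om\times[0,\TT]}\pp_zT<0 .
\end{gather*}
If the hypotheses hold for every $k$, the solution is smooth.
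\end{theorem}

We call these strong solutions.

\begin{proof}
In subsections \ref{SS-1}--\ref{SS-7} we consider a smooth solution on
$[0,\TT]$ with $\pp_zT<0$, so that $0\le T\le1$ and $-1\le\eta\le0$. The
solution is constructed in subsection \ref{SS-8}. Constants $C$ depend
only on $\nu,\kappa,f_0$ and the exponents involved. Constants $K_0$ may
also depend on upper bounds for $\TT$, $\mu$ and $\|v_0\|_{W^{1,4}}$, but
\emph{not on $T_0$}. Constants $K$ may in addition depend on $\mu$, and on
upper bounds for $\|v_0\|_{H^k}$, $\|T_0\|_{H^k}$ and
$\|1/\pp_zT_0\|_\infty$. None of them depends on $\nu_z$.

\subsection{$\|v\|_2^2+\|\eta\|_2^2$ estimates}\label{SS-1}

We multiply \eqref{EQ-1} by $v$ and \eqref{ETA} by $\eta$. The surface
pressure drops out because $\nh\cdot\overline v=0$. By \eqref{GP} and
Fubini's theorem,
\[
-\int_\Om v\cdot\nh P\,dxdz=\int_\Om\nh\eta\cdot(\overline v-U)\,dxds
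=-\int_\Om U\cdot\nh\eta\,dxds .
\]
This cancels the transport term coming from \eqref{ETA}. Moreover,
\[
-\mu\int_\Om\eta\,\pp_s\frac1\sigma\,dxds
=\mu-\mu\int_M\frac{dx}{\sigma(x,-1,t)}\le\mu .
\]
Therefore
\begin{equation}\label{EN}
\frac12\frac d{dt}\big(\|v\|_2^2+\|\eta\|_2^2\big)+\nu\|\nh v\|_2^2
+\nu_z\|\pp_zv\|_2^2+\kappa\|\nh\eta\|_2^2\le\mu,
\end{equation}
and so
\begin{equation}\label{K-1}
\sup_{[0,\TT]}\|v\|_2^2+\int_0^\TT\big(\|\nh v\|_2^2+\|\nh\eta\|_2^2\big)\,dt
\le K_0 .
\end{equation}

\subsection{$\|v\|_q$ estimates}

Define the function of two space variables
\[
\Pi(x,t)=|\nh p_s|+\int_{-1}^0|\nh\eta|\,ds .
\]
By \eqref{GP} and \eqref{PS},
\begin{equation}\label{PI}
|\nh p|\le\Pi,\qquad
\|\Pi\|_{L^2(M)}\le C\big(\big\||v||\nh v|\big\|_2+\|v\|_2+\|\nh\eta\|_2\big).
\end{equation}
For $q\ge4$, we multiply \eqref{EQ-1} by $|v|^{q-2}v$ and get
\begin{multline}\label{LQ}
\frac1q\frac d{dt}\|v\|_q^q
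+\nu\int_\Om|v|^{q-2}\Big(|\nh v|^2+(q-2)\big|\nh|v|\big|^2\Big)\\
\le\|\Pi\|_{L^2(M)}\int_{-1}^0\big\||v|^{q-1}\big\|_{L^2(M)}\,dz .
\end{multline}
First take $q=4$. Since
$\|v\|_{L^6(M)}^3\le C\|v\|_{L^4(M)}^2\|v\|_{H^1(M)}$, the last integral is
at most $C\|v\|_4^2(\|v\|_2+\|\nh v\|_2)$. By \eqref{PI} and Young's
inequality,
\[
\frac d{dt}\|v\|_4^4+\nu\big\||v||\nh v|\big\|_2^2
\le C\big(\|v\|_2^2+\|\nh v\|_2^2\big)\|v\|_4^4
+C\big(\|v\|_2^2+\|\nh\eta\|_2^2\big).
\]
Gronwall's inequality, \eqref{K-1} and \eqref{PI} give
\begin{equation}\label{K-2}
\int_0^\TT\Big(\big\||v||\nh v|\big\|_2^2+\|\Pi\|_{L^2(M)}^2\Big)\,dt\le K_0 .
\end{equation}

For general $q\ge4$ put $\phi=|v|^{q/2}$ and $Z=\|\phi\|_2+\|\nh\phi\|_2$.
The dissipation in \eqref{LQ} is at least $3\nu q^{-1}\|\nh\phi\|_2^2$.
By H\"older's inequality, \eqref{LAD} and $Z\ge\|\phi\|_2$,
\[
\int_{-1}^0\big\||v|^{q-1}\big\|_{L^2(M)}\,dz\le\|\phi\|_*^{2-2/q}
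\le C\big(\|\phi\|_2Z\big)^{1-1/q}\le C\|\phi\|_2^{1-2/q}Z,
\]
with $C$ independent of $q$. Young's inequality yields
\[
\frac d{dt}\|v\|_q^q\le2\nu\|v\|_q^q+Cq^2\|\Pi\|_{L^2(M)}^2\|v\|_q^{q-2}.
\]
Hence $\frac d{dt}\|v\|_q^2\le\nu\|v\|_q^2+Cq\|\Pi\|_{L^2(M)}^2$. Since
$W^{1,4}\subset L^\infty$, we conclude from \eqref{K-2} that
\begin{equation}\label{K-3}
\sup_{[0,\TT]}\|v\|_q^2\le K_0\,q\qquad\text{for all }q\ge4,
\end{equation}
with $K_0$ independent of $q$.

\subsection{$\|v_z\|_4$, $\|\nh v\|_2$ and $\|v\|_\infty$ estimates}

Let $G(t)=\int_0^t(1+\|v\|_\infty^2)\,d\tau$. The shear $\omega=\pp_zv$
satisfies
\[
\pp_t\omega+u\cdot\nabla\omega+(\omega\cdot\nh)v-(\nh\cdot v)\omega
+f_0\vec k\times\omega-\nh T=\nu\Dh\omega+\nu_z\pp_z^2\omega .
\]
Multiply by $|\omega|^{r-2}\omega$, with $r=2$ or $r=4$. Integrate by parts
horizontally to remove the derivatives from $v$ and $T$. As $|T|\le1$, the
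resulting terms are bounded by
$C\int(\|v\|_\infty|\omega|+1)|\omega|^{r-2}|\nh\omega|$. Thus
\[
\frac d{dt}\|\omega\|_r^r+\nu\int_\Om|\omega|^{r-2}|\nh\omega|^2
\le C\big(1+\|v\|_\infty^2\big)\big(1+\|\omega\|_r^r\big),
\]
and
\begin{equation}\label{OM}
\|\omega(t)\|_4^4+\int_0^t\Big(\|\nh\omega\|_2^2
+\big\||\omega||\nh\omega|\big\|_2^2\Big)\,d\tau\le K_0e^{CG(t)} .
\end{equation}

Next we multiply \eqref{EQ-1} by $-\Dh v$. By \eqref{LAD}, \eqref{ANI} and
Poincar\'e's inequality on $M$,
$\|w\omega\|_2^2\le C\|\nh v\|_2\|\Dh v\|_2\|\omega\|_4^2$. Therefore
\[
\frac d{dt}\|\nh v\|_2^2+\nu\|\Dh v\|_2^2
\le C\Big(\|\Pi\|_{L^2(M)}^2+\big\||v||\nh v|\big\|_2^2
+\|\omega\|_4^4\|\nh v\|_2^2\Big).
\]
We integrate in time and use \eqref{K-1}, \eqref{K-2} and \eqref{OM}:
\begin{equation}\label{NV}
\|\nh v(t)\|_2^2+\int_0^t\|\Dh v\|_2^2\,d\tau\le K_0e^{CG(t)} .
\end{equation}

Now let $H(t)=e+\int_0^t(e+\|v\|_{W^{1,4}}^2)\,d\tau$. Because
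\[
\|v\|_{W^{1,4}}\le C\big(\|v\|_4+\|\omega\|_4+\|\Dh v\|_2+\|\nh\omega\|_2\big),
\]
estimates \eqref{K-3}--\eqref{NV} give $\log H\le K_0(1+G)$. On the other
hand, \eqref{LOG}, \eqref{K-3} and the inequality $\log y\le y$ give, for
any $\delta\in(0,1)$,
\[
G'\le K_0\log H'\le K_0\Big(\log\frac H\delta+\delta\frac{H'}H\Big).
\]
After integration,
\[
G(t)\le K_0\Big(1+\log\frac1\delta+\int_0^tG\,d\tau+\delta G(t)\Big),
\]
with $K_0$ independent of $\delta$. We choose $K_0\delta\le\frac12$ and
apply Gronwall's inequality. This bounds $G$, and consequently
\begin{equation}\label{K-4}
\sup_{[0,\TT]}\big(\|\nh v\|_2+\|\omega\|_4\big)
+\int_0^\TT\Big(\|v\|_\infty^2+\|\nh v\|_{H^1}^2
+\big\||\omega||\nh\omega|\big\|_2^2\Big)\,dt\le K_0 .
\end{equation}

\subsection{$\|\sigma^{\pm1}\|_q$ and $\|\nh\eta\|_q$ estimates}

Let $r$ be real with $|r|\ge2$. Multiplying the first equation in
\eqref{DER} by $r\sigma^{r-1}$, we get
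\begin{align*}
\frac d{dt}\int_\Om\sigma^r&\le r(r-1)\int_\Om\sigma^{r-2}
\big(\sigma v^\eta\cdot\nh\sigma-\kappa|\nh\sigma|^2\big)\\
&\le\frac{r(r-1)}{4\kappa}\|v\|_\infty^2\int_\Om\sigma^r .
\end{align*}
Put $w^\sharp(x,t)=\sup_z|w|$. By \eqref{WP} and the embedding
$H^1(M)\subset L^q(M)$,
\begin{equation}\label{WS}
|w^\eta|\le w^\sharp,\qquad \|w^\sharp\|_{L^q(M)}\le C\|\Dh v\|_2,
\qquad 2\le q<\infty .
\end{equation}
Multiply the second equation in \eqref{DER} by
$|\pp_{x_i}\eta|^{q-2}\pp_{x_i}\eta$ and integrate by parts. This gives
\begin{multline*}
\frac d{dt}\|\pp_{x_i}\eta\|_q^q
+\kappa\int_\Om|\pp_{x_i}\eta|^{q-2}|\nh\pp_{x_i}\eta|^2\\
\le C\big(\|w^\sharp\|_{L^q(M)}^2+\|v\|_\infty^2\big)
\big(1+\|\nh\eta\|_q^q\big).
\end{multline*}
We sum over $i$ and use \eqref{K-4} and Gronwall's inequality. For every
$q<\infty$,
\begin{equation}\label{K-5}
\sup_{[0,\TT]}\big(\|\sigma\|_q+\|\sigma^{-1}\|_q+\|\nh\eta\|_q\big)
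+\int_0^\TT\|\nh^2\eta\|_2^2\,dt\le K .
\end{equation}
If $\mu=0$, then $s$ is only a parameter in \eqref{DER}. In that case the
same proof gives \eqref{K-5} on each layer $M\times\{s\}$, uniformly in $s$.

Differentiating \eqref{GP}, we find
\[
\nh^2P=-\int_{\{s:\,\eta<z\}}\nh^2\eta\,ds
+\frac{\nh\eta\otimes\nh\eta}\sigma\Big|_{s=-T}.
\]
Moreover $\nabla\pp_zP=-\nabla T$, and
$\|\nabla T\|_2^2=\int_\Om(1+|\nh\eta|^2)\sigma^{-1}\,dxds$. Hence
\eqref{K-5} implies
\begin{equation}\label{K-P}
\int_0^\TT\|P\|_{H^2}^2\,dt\le K .
\end{equation}

\subsection{$\|v\|_{H^2}$ estimates}\label{SS-5}

We apply a spatial derivative $\pp^\alpha$, $|\alpha|\le m$, to
\eqref{EQ-1} and multiply by $\pp^\alpha v$. The surface pressure and the
Coriolis term contribute nothing. The term with $P$ is at most
$C\|P\|_{H^m}\|\nh v\|_{H^m}$. If $\pp^\alpha$ contains a horizontal
derivative, we move that derivative onto $\pp^\alpha v$. If
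$\pp^\alpha=\pp_z^j$, we use $\nabla\cdot u=0$. Thus
\begin{multline}\label{HM}
\frac12\frac d{dt}\|v\|_{H^m}^2+\nu\|\nh v\|_{H^m}^2
\le C\big(\|P\|_{H^m}+\|u\cdot\nabla v\|_{H^{m-1}}\big)\|\nh v\|_{H^m}\\
+\sum_{j=1}^m\Big|\int_\Om\big([\pp_z^j,u\cdot\nabla]v\big)\cdot\pp_z^jv\Big| .
\end{multline}

Take $m=2$. By \eqref{GN}, $\|\nabla v\|_4^2\le C\|v\|_\infty\|v\|_{H^2}$.
Therefore
\[
\|(v\cdot\nh)v\|_{H^1}+\|\pp_zw\,\omega\|_2+\|[\pp_z,u\cdot\nabla]v\|_2
\le C\|v\|_\infty\|v\|_{H^2}.
\]
By \eqref{LAD} and \eqref{ANI},
\begin{multline*}
\|w\omega\|_2+\|\nh w\,\omega\|_2+\|w\nabla\omega\|_2\\
\le C\big(\|\omega\|_4+\|\nh v\|_2^{1/2}\|\Dh v\|_2^{1/2}\big)
\|v\|_{H^2}^{1/2}\big(\|v\|_{H^2}+\|\nh v\|_{H^2}\big)^{1/2}.
\end{multline*}
The remaining commutator is
\[
[\pp_z^2,u\cdot\nabla]v=\big(2(\omega\cdot\nh)\omega-(\nh\cdot\omega)\omega\big)
+\big((\omega_z\cdot\nh)v-2(\nh\cdot v)\omega_z\big).
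\]
In the second bracket we integrate by parts horizontally. The term $j=2$
in \eqref{HM} is then at most
\[
C\big(\big\||\omega||\nh\omega|\big\|_2+\|v\|_\infty\|\nh\omega_z\|_2\big)
\|\omega_z\|_2 .
\]
Young's inequality now gives
\begin{multline*}
\frac d{dt}\|v\|_{H^2}^2+\nu\|\nh v\|_{H^2}^2
\le C\Big(\|P\|_{H^2}^2+\big\||\omega||\nh\omega|\big\|_2^2\Big)\\
+C\big(1+\|v\|_\infty^2+\|\omega\|_4^4+\|\nh v\|_2^2\|\Dh v\|_2^2\big)
\|v\|_{H^2}^2 .
\end{multline*}
We apply \eqref{K-4}, \eqref{K-P} and Gronwall's inequality, and then apply
\eqref{EMB} to $\nabla v$. The result is
\begin{equation}\label{K-6}
\sup_{[0,\TT]}\big(\|v\|_{H^2}+\|v\|_\infty\big)
+\int_0^\TT\big(\|\nh v\|_{H^2}^2+\|v\|_{W^{1,\infty}}^2\big)\,dt\le K .
\end{equation}

\subsection{$\|\sigma^{\pm1}\|_\infty$ and $\|\nh\eta\|_\infty$ estimates}

This is the step that excludes overturning. By \eqref{DER},
\begin{align*}
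\LL(-\log\sigma)&=\nh\cdot v^\eta+v^\eta\cdot\nh\log\sigma
-\kappa|\nh\log\sigma|^2-a|\pp_s\log\sigma|^2\\
&\le\nh\cdot v^\eta+\frac{|v^\eta|^2}{4\kappa}.
\end{align*}
Let $\psi$ be one of the functions
\[
\sigma,\qquad \pm\pp_{x_i}\eta,\qquad
-\log\sigma-\frac t{4\kappa}\sup_{[0,\TT]}\|v\|_\infty^2 .
\]
By \eqref{DER}, \eqref{WS}, \eqref{K-5} and \eqref{K-6}, each of them
satisfies
\[
\LL\psi\le\nh\cdot F,\qquad\text{with}\quad
\|F\|_{L^{16}(\Om\times(0,\TT))}\le K .
\]
For $l\ge l_0=\|\psi(0)\|_\infty$ put $\psi_l=(\psi-l)_+$, and let $A(l)$ be
the measure of $\{\psi>l\}$ in $\Om\times(0,\TT)$. Multiplying by $\psi_l$,
we obtain
\begin{multline*}
\sup_{[0,\TT]}\|\psi_l\|_2^2
+\int_0^\TT\big(\|\nh\psi_l\|_2^2+\|\sqrt a\,\pp_s\psi_l\|_2^2\big)\,dt\\
\le C\iint_{\{\psi>l\}}|F|^2\le KA(l)^{7/8}.
\end{multline*}

Suppose that $\mu>0$. Although $a$ is not yet bounded below, we have
\[
\|\pp_s\psi_l\|_{3/2}\le\mu^{-1/2}\|\sigma\|_6\|\sqrt a\,\pp_s\psi_l\|_2 .
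\]
Since $W^{1,3/2}(\Om)\subset L^3(\Om)$, the norm of $\psi_l$ in
$L^\infty_tL^2\cap L^2_tL^3$ is at most $KA(l)^{7/16}$. By interpolation,
the same bound holds in $L^{8/3}(\Om\times(0,\TT))$. For $l'>l$ it follows
that
\[
A(l')\le K(l'-l)^{-8/3}A(l)^{7/6}.
\]
The exponent $7/6$ exceeds $1$, so Stampacchia's iteration
\cite[Lemme 4.1]{ST65} gives $A(l_0+d)=0$ for some $d\le K$.

If $\mu=0$, we run the same argument on each layer $M\times\{s\}$, using
the layerwise form of \eqref{K-5} and $H^1(M)\subset L^3(M)$. In both cases,
\begin{equation}\label{K-7}
\sigma+\sigma^{-1}+|\nh\eta|\le K\qquad\text{on }\Om\times[0,\TT].
\end{equation}

If $\mu>0$, the first equation in \eqref{DER} is now uniformly parabolic on
the doubled torus. Its coefficients are bounded, its source is the
divergence of a bounded field, and $\sigma(0)\in H^2\subset C^{1/2}$. The
De Giorgi--Nash theorem \cite[Chapter III, Theorem 10.1]{LSU68} bounds the
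H\"older norm of a bounded solution of such an equation up to $t=0$. Thus,
for some $\gamma\ge1/K$,
\begin{equation}\label{K-8}
\sup_{[0,\TT]}\|\sigma\|_{C^\gamma}\le K\qquad(\mu>0).
\end{equation}

\subsection{$\|v\|_{H^k}^2+\|\eta\|_{H^k}^2$ estimates}\label{SS-7}

Let $\EE_k=\|v\|_{H^k}^2+\|\eta\|_{H^k}^2\ge1$. In this subsection $C_B$
depends, besides $\nu,\kappa,f_0,k$, only on an upper bound $B$ for
$\mu+|v|+|\nh\eta|+\sigma+\sigma^{-1}$. By \eqref{WP},
\[
\|w\|_\infty\le C\|v\|_{W^{1,\infty}},\qquad
\|w\|_{H^{k-1}}\le C\|v\|_{H^k}.
\]
Since $\pp_zw=-\nh\cdot v$, the commutator $[\pp_z^j,u\cdot\nabla]v$ is a
sum of products of two derivatives of $v$, of positive orders adding up to
$j+1$. The Moser estimates therefore give
\[
\|u\cdot\nabla v\|_{H^{k-1}}+\sum_{j=1}^k\|[\pp_z^j,u\cdot\nabla]v\|_2
\le C\|v\|_{W^{1,\infty}}\|v\|_{H^k}.
\]
Together with Lemma \ref{L-COMP}, they also give
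\[
\|P\|_{H^k}+\|\sigma v^\eta\|_{H^{k-1}}
+\|w^\eta-v^\eta\cdot\nh\eta\|_{H^{k-1}}
\le C_B\big(1+\|v\|_{W^{1,\infty}}\big)\EE_k^{1/2}.
\]

Apply $\pp^\alpha$, $1\le|\alpha|\le k$, to \eqref{ETA} and multiply by
$\pp^\alpha\eta$. As in \eqref{DER}, $\pp^\alpha\nh\cdot U$ consists of one
horizontal derivative of a derivative of order $|\alpha|-1$ of
$\sigma v^\eta$ or of $w^\eta-v^\eta\cdot\nh\eta$. We move this horizontal
derivative onto $\pp^\alpha\eta$. The diffusion term gives
\[
\mu\int_\Om\pp^\alpha\Big(\frac1\sigma\Big)\pp^\alpha\sigma
=-\mu\int_\Om\frac{|\pp^\alpha\sigma|^2}{\sigma^2}
+\mu\int_\Om R_\alpha\pp^\alpha\sigma,\qquad
R_\alpha=\pp^\alpha\Big(\frac1\sigma\Big)+\frac{\pp^\alpha\sigma}{\sigma^2}.
\]
We add \eqref{HM} with $m=k$ and \eqref{EN}. Young's inequality yields
\begin{multline}\label{HK}
\frac{d\EE_k}{dt}+\nu\|\nh v\|_{H^k}^2+\frac\mu{C_B}\|\sigma\|_{H^k}^2\\
\le C_B\big(1+\|v\|_{W^{1,\infty}}^2\big)\EE_k
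+C_B\,\mu\sum_{1\le|\alpha|\le k}\|R_\alpha\|_2^2 .
\end{multline}

We estimate $R_\alpha$ in two ways. Writing
$\pp^\alpha=\pp^{\alpha'}\pp$, we have
$R_\alpha=-[\pp^{\alpha'},\sigma^{-2}]\pp\sigma$. The commutator estimate
gives
\begin{equation}\label{R-1}
\|R_\alpha\|_2\le C_B\|\nabla\sigma\|_\infty\|\sigma\|_{H^{k-1}}
\le C_B\|\nabla\sigma\|_\infty\EE_k^{1/2}.
\end{equation}
Next let $\mu>0$ and $m=|\alpha|$. Then $R_\alpha$ is a linear combination
of terms $\sigma^{-1-n}\pp^{\beta_1}\sigma\cdots\pp^{\beta_n}\sigma$, with
$n\ge2$, $|\beta_i|\ge1$ and $\sum|\beta_i|=m$. Split $\sigma$ into a
mollification and a remainder. By \eqref{K-8}, the remainder can be made
smaller than any given $\theta\in(0,1)$ in $L^\infty$. Applying \eqref{GN}
to the remainder, we get
\[
\|\nabla^j\sigma\|_{2m/j}\le C\theta^{1-j/m}\|\sigma\|_{H^m}^{j/m}+K_\theta,
\qquad 1\le j<m .
\]
Since $n\ge2$, the inequalities of H\"older and Young give
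\begin{equation}\label{R-2}
\|R_\alpha\|_2\le C_B\theta\|\sigma\|_{H^k}+K_\theta .
\end{equation}

If $\mu=0$, the last term in \eqref{HK} is absent. If $\mu>0$, we use
\eqref{R-2} with $\theta$ small and absorb its first term. By \eqref{K-6},
\eqref{K-7} and Gronwall's inequality, in both cases
\begin{equation}\label{K-9}
\sup_{[0,\TT]}\EE_k+\int_0^\TT\|\nh v\|_{H^k}^2\,dt\le K .
\end{equation}
By Lemma \ref{L-COMP}, $\|T\|_{H^k}\le K$ as well.

\subsection{Construction of the solution}\label{SS-8}

Assume first that the data are smooth and that $\nu_z,\mu>0$. The principal
symbol of the right-hand side of \eqref{ND} is
$-\kappa|\xi_H+L\xi_3|^2-\mu\xi_3^2$. So, on the doubled torus and in our
symmetry class, $(v,T+z)$ solves a quasilinear system whose principal part
is diagonal and uniformly parabolic as long as $\pp_zT<0$. By \eqref{WP}
and \eqref{PS}, the remaining terms define a smooth map from $H^m$ to
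$H^{m-1}$ for every $m\ge3$. The standard local theory of such equations
(see, e.g., \cite[Chapter 5]{PS16}) gives a smooth solution. It continues
as long as its $H^5$ norm and $\|1/\pp_zT\|_\infty$ stay bounded.

Now let $\nu_z$ and $\mu$ be positive and range in a bounded set. By
\eqref{HK}, \eqref{R-1}, \eqref{DER} and Sobolev embedding, both
$\frac d{dt}\EE_5$ and $\|\pp_t\sigma\|_\infty$ are bounded above by a
function of $\EE_5$ and $\|\sigma^{-1}\|_\infty$ that does not depend on
$\nu_z$ or $\mu$. These two quantities therefore stay bounded on a common
time interval, whose length depends only on their initial values. On that
interval \eqref{HK} and \eqref{R-1} are linear inequalities for every
$\EE_k$. By the Arzel\`a--Ascoli theorem we may let $\nu_z$, $\mu$, or both
tend to zero. Thus a local smooth solution exists for all $\nu_z,\mu\ge0$,
with a life span bounded below in terms of $\EE_5(0)$ and
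$\|\sigma(0)^{-1}\|_\infty$. Estimates \eqref{K-7} and \eqref{K-9} show
that it extends to all times.

For $H^k$ data, mollify $v_0$ and $T_0+z$ with an even kernel. This
preserves the hypotheses uniformly. The corresponding smooth solutions obey
\eqref{K-7} and \eqref{K-9} uniformly, and their time derivatives are
bounded in $L^\infty(0,\TT;H^{k-2})$. A subsequence converges in
$C([0,\TT];H^{k-1/4})\subset C([0,\TT];C^1)$ and weakly-$*$ in
$L^\infty(0,\TT;H^k)$, for every $\TT$. The limit is the required solution.
It inherits all the bounds above.
\end{proof}

\begin{remark}
If $\mu=0$, then $T$ is transported by the incompressible field
$(v+v^*,w+w^*)$, which is tangent to the boundary. So
$\int_\Om\Phi(T)\,dxdz$ is conserved for every continuous $\Phi$. The
regularity in Theorem \ref{T-MAIN} is obtained without any mixing.
\end{remark}

We now add salinity and isopycnal diffusion. Let $\mathsf K$ be the
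small-slope Redi tensor, that is, the symmetric matrix with
$\mathsf K\xi\cdot\xi=|\xi_H+L\xi_3|^2$.

\begin{corollary}\label{C-SAL}
Let $\kappa_I\ge0$, and let $T=\alpha_1C_1+\alpha_2C_2$ with constants
$\alpha_1\ne0$ and $\alpha_2$. Replace \eqref{EQ-4} by
\[
\pp_tC_i+(v+v^*)\cdot\nh C_i+(w+w^*)\pp_zC_i
=\kappa_I\nabla\cdot(\mathsf K\nabla C_i)+\mu\,\pp_z^2C_i,\qquad i=1,2,
\]
with each $C_i$ equal to a constant on the top and to a constant on the
bottom. Suppose that $(v_0,T_0)$ satisfies the hypotheses of Theorem
\ref{T-MAIN} for every $k$, and that $C_2(0)$ differs from an affine
function of $z$ by an element of $\bigcap_kH^k_o$. Then this system has a
unique global smooth solution with $\pp_zT<0$, in the same symmetry class.
\end{corollary}

\begin{proof}
Since $\mathsf K\nabla T=0$, the pair $(v,T)$ solves
\eqref{EQ-1}--\eqref{BC}. It is given by Theorem \ref{T-MAIN}, and it is
unique by Theorem \ref{T-UNIQ} below. After the affine function is
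subtracted, $C_2$ solves a linear equation on the doubled torus with smooth
coefficients, a smooth odd source, and a nonnegative diffusion matrix. Such
an equation has a unique global smooth solution \cite{OR73}, and by
uniqueness this solution is odd. Finally, set
$C_1=(T-\alpha_2C_2)/\alpha_1$.
\end{proof}

\section{Uniqueness of the Solutions} \label{S-4}

We measure the distance between two temperature fields through their
heights. By \eqref{TP} and the monotonicity of $\eta_i$ in $s$,
\begin{equation}\label{L1}
\|T_1-T_2\|_1=\|\eta_1-\eta_2\|_1\le\|\eta_1-\eta_2\|_2 .
\end{equation}
Indeed, both $L^1$ norms equal the measure of the symmetric difference of
the sets $\{(x,z,s):z<\eta_i(x,s)\}$.

\begin{theorem}\label{T-UNIQ}
Strong solutions are unique. Moreover, let $(v_i,T_i)$, $i=1,2$, be strong
solutions with the same $\nu,\nu_z,\kappa,f_0$ and with heat diffusivities
$\mu_1,\mu_2\ge0$. Put $\phi=v_1-v_2$ and $\zeta=\eta_1-\eta_2$. Then
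\begin{multline}\label{STAB}
\sup_{[0,\TT]}\big(\|\phi\|_2^2+\|\zeta\|_2^2\big)
+\int_0^\TT\big(\|\nh\phi\|_2^2+\|\nh\zeta\|_2^2\big)\,dt\\
\le K_0\Big(\|\phi(0)\|_2^2+\|\zeta(0)\|_2^2
+\big(\sqrt{\mu_1}-\sqrt{\mu_2}\big)^2\Big).
\end{multline}
Here $K_0$ depends only on $\nu,\kappa,f_0$ and on upper bounds for $\TT$,
$\mu_2$ and $\|v_2(0)\|_{W^{1,4}}$. In particular, it does not depend on the
initial temperatures.
\end{theorem}

\begin{proof}
Subtract the two momentum equations and multiply by $\phi$. With
$\omega_2=\pp_zv_2$,
\begin{multline*}
\frac12\frac d{dt}\|\phi\|_2^2+\nu\|\nh\phi\|_2^2
\le-\int_\Om\big((\phi\cdot\nh)v_2+(w_1-w_2)\omega_2\big)\cdot\phi\\
+\int_\Om(P_1-P_2)\nh\cdot\phi .
\end{multline*}
After a horizontal integration by parts, the term with $\nh v_2$ is at most
$C\|v_2\|_\infty\|\phi\|_2\|\nh\phi\|_2$. By \eqref{LAD} and \eqref{ANI},
the term with $\omega_2$ is at most
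\[
C\|\nh\phi\|_2\|\omega_2\|_4\|\phi\|_2^{1/2}
\big(\|\phi\|_2+\|\nh\phi\|_2\big)^{1/2}.
\]
By \eqref{TP}, $|P_1-P_2|\le\int_{-1}^0|\zeta|\,ds$, and so
$\|P_1-P_2\|_2\le\|\zeta\|_2$.

Next subtract the two equations \eqref{ETA} and multiply by $\zeta$, which
vanishes at $s=0$ and $s=-1$:
\[
\frac12\frac d{dt}\|\zeta\|_2^2+\kappa\|\nh\zeta\|_2^2
=\int_\Om(U_1-U_2)\cdot\nh\zeta
+\int_\Om\Big(\frac{\mu_1}{\sigma_1}-\frac{\mu_2}{\sigma_2}\Big)
(\sigma_1-\sigma_2).
\]
The definition of $U$ gives
\begin{equation}\label{DU}
|U_1-U_2|\le\overline{|\phi|}+\|v_2\|_\infty|\zeta| .
\end{equation}
The integrand in the last term equals
\[
\mu_1+\mu_2-\mu_1\frac{\sigma_2}{\sigma_1}-\mu_2\frac{\sigma_1}{\sigma_2}
\le\big(\sqrt{\mu_1}-\sqrt{\mu_2}\big)^2 .
\]
Adding the two estimates and using Young's inequality, we reach
\begin{multline}\label{DIFF}
\frac d{dt}\big(\|\phi\|_2^2+\|\zeta\|_2^2\big)
+\nu\|\nh\phi\|_2^2+\kappa\|\nh\zeta\|_2^2\\
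\le C\big(1+\|v_2\|_\infty^2+\|\omega_2\|_4^4\big)
\big(\|\phi\|_2^2+\|\zeta\|_2^2\big)
+2\big(\sqrt{\mu_1}-\sqrt{\mu_2}\big)^2 .
\end{multline}
Gronwall's inequality proves uniqueness. Hence every strong solution is the
one constructed in section \ref{S-3}, and it satisfies \eqref{K-4}. Then
\eqref{STAB} follows from \eqref{DIFF}.
\end{proof}

\section{General stable data and large time behavior} \label{S-5}

In this section $\mu=0$. Let $T_0$ be measurable and nonincreasing in $z$,
with $0\le T_0\le1$. This normalization is no restriction. Adding a
constant to $T$ changes only the pressure, and multiplying $T$ by a positive
constant is compensated by rescaling time, velocity and the coefficients.
We impose no boundary condition on $T_0$. Thus $T_0$ may jump, it may be
constant in $z$ on parts of a water column, and it may vary along the
surface. Define
\[
\eta_0(x,s)=-1+\big|\{z\in(-1,0):T_0(x,z)>-s\}\big| .
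\]
Then \eqref{TP} holds for $(T_0,\eta_0)$ almost everywhere.

We call $(v,\eta)$ an \emph{isopycnal solution} if the following hold for
every $\TT>0$.
\begin{enumerate}
\item[(a)] $v\in C([0,\TT];L^2)\cap L^\infty(0,\TT;H^1)\cap
L^2(0,\TT;L^\infty)$, $\nh v\in L^2(0,\TT;H^1)$,
$\pp_zv\in L^\infty(0,\TT;L^4)$, and $\nh\cdot\overline v=0$.
\item[(b)] $\eta\in C([0,\TT];L^2)$ takes values in $[-1,0]$ and is
nondecreasing in $s$. Moreover $\nh\eta\in L^2(0,\TT;L^2)$, and \eqref{ETA}
holds with $\mu=0$ in the sense of distributions.
\item[(c)] With $w$ given by \eqref{WP} and $T,P$ by \eqref{TP}, for every
$\varphi\in H^1(\Om)^2$ with $\nh\cdot\overline\varphi=0$,
\[
\frac d{dt}\int_\Om v\cdot\varphi
+\int_\Om\big(u\cdot\nabla v+f_0\vec k\times v+\nh P\big)\cdot\varphi
+\int_\Om\big(\nu\nh v:\nh\varphi+\nu_z\pp_zv\cdot\pp_z\varphi\big)=0 .
\]
\end{enumerate}
Strong solutions with $\mu=0$ are isopycnal solutions. Put
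\[
\eta_*(s)=\int_M\eta_0(x,s)\,dx,\qquad
T_*(z)=\big|\{s\in(-1,0):\eta_*(s)>z\}\big| .
\]
The function $T_*$ is the sorted state: it depends only on $z$, is
nonincreasing, and has the same distribution as $T_0$.

\begin{theorem}\label{T-ROUGH}
Let $\nu,\kappa>0$, $\nu_z\ge0$ and $\mu=0$. Let $v_0\in W^{1,4}(\Om)$ with
$\nh\cdot\overline v_0=0$, and let $T_0$ be as above.
\begin{enumerate}
\item[(i)] There is a unique isopycnal solution with data $(v_0,\eta_0)$.
Any two such solutions satisfy \eqref{STAB} with $\mu_1=\mu_2=0$.
\item[(ii)] Consider strong solutions with heat diffusivities $\mu_j\to0$.
Suppose that their initial velocities are bounded in $W^{1,4}$ and that
their data converge to $(v_0,\eta_0)$ in $L^2$. Then they converge to
$(v,\eta)$ in $C([0,\TT];L^2)$ for every $\TT$.
\item[(iii)] $T(t)$ has the same distribution as $T_0$ for all $t$, and
$\|T(t)-T_*\|_1\to0$ as $t\to\infty$. If $\nu_z>0$, then with
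$m(t)=\int_\Om v$ and $\lambda=\pi^2\min\{4\nu,4\kappa,\nu_z\}$,
\[
\|v(t)-m(t)\|_2^2+\|\eta(t)-\eta_*\|_2^2
\le e^{-2\lambda t}\big(\|v_0-m(0)\|_2^2+\|\eta_0-\eta_*\|_2^2\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For an isopycnal solution, $u\cdot\nabla v$, $\nh P$ and $U$ belong to
$L^2(0,\TT;L^2)$, by (a), \eqref{ANI} and \eqref{GP}. Hence $\pp_tv$ and
$\pp_t\eta$ are square integrable in time with values in the duals of the
test spaces $\{\varphi\in H^1:\nh\cdot\overline\varphi=0\}$ and
$L^2(-1,0;H^1(M))$. This justifies testing with $v$, with $\eta$, and with
differences of solutions. When $\mu_1=\mu_2=0$, the derivations of
\eqref{EN} and \eqref{DIFF} involve no derivative in $s$. They therefore
remain valid, and uniqueness follows.

For existence, extend $v_0$ evenly and mollify it. Extend $\eta_0$ to
$s\in\mathbb R$ so that $\eta_0-s$ is odd and $2$-periodic. Since $\eta_0$
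takes values in $[-1,0]$, this extension is nondecreasing in $s$. Mollify it
with a nonnegative even kernel of width $1/j$, multiply by $1-1/j$, and add
$s/j$. We obtain smooth data that satisfy the hypotheses of Theorem
\ref{T-MAIN} and converge to $(v_0,\eta_0)$ in $W^{1,4}\times L^2$. Let
$(v_j,\eta_j)$ be the corresponding strong solutions with $\mu=0$.

The constants in \eqref{K-1}, \eqref{K-4} and \eqref{STAB} do not depend on
$j$. So $(v_j,\eta_j)$ converges in $C([0,\TT];L^2)$, and its horizontal
gradient converges in $L^2(0,\TT;L^2)$. By \eqref{WP}, \eqref{TP} and
\eqref{DU}, $w_j$, $P_j$ and $U_j$ converge in $L^2(0,\TT;L^2)$ as well.
Writing $u_j\cdot\nabla v_j=\nabla\cdot(u_j\otimes v_j)$, we can pass to the
limit in the equations. The limit is an isopycnal solution and inherits
\eqref{K-4} and \eqref{STAB}. This proves (i).

For (ii), compare each of the given solutions with the strong solution that
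has the same data and $\mu=0$. By \eqref{STAB} they differ by at most
$K_0\sqrt{\mu_j}$ in $C([0,\TT];L^2)$. Then apply (i).

For (iii), integrate \eqref{ETA} over $M$. This gives
$\int_M\eta\,dx=\eta_*(s)$ at all times. The set $\{T>-s\}$ thus has
constant volume $1+\eta_*(s)$ for almost every $s$, so the distribution of
$T$ is preserved. Taking $\varphi$ constant in (c) gives
$m'+f_0\vec k\times m=0$, so $|m|$ is constant. Consequently
$\|v-m\|_2^2+\|\eta-\eta_*\|_2^2$ differs from $\|v\|_2^2+\|\eta\|_2^2$ by a
constant. If $\nu_z>0$, the exponential estimate follows from \eqref{EN} and
Poincar\'e's inequality.

For any $\nu_z\ge0$, let $y(t)=\|\eta-\eta_*\|_2^2$. By \eqref{EN} and
Poincar\'e's inequality on $M$, $y$ is integrable on $(0,\infty)$ and
$\|v\|_2$ is bounded. Moreover
\[
y'=2\int_\Om U\cdot\nh\eta-2\kappa\|\nh\eta\|_2^2\le\frac{\|v\|_2^2}{2\kappa}.
\]
A nonnegative integrable function whose derivative is bounded above tends to
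zero. By \eqref{L1}, $T(t)\to T_*$ in $L^1$.
\end{proof}

\begin{remark}
Isopycnal solutions also satisfy \eqref{EQ-4} in the original variables.
For strong solutions with $\mu=0$, the right-hand side of \eqref{ND} equals
$\kappa\Dh T+\kappa\,\pp_z\big(|\nh T|^2/|\pp_zT|\big)$. Hence, for every
$\varphi\in C^\infty(\overline\Om)$,
\[
\frac d{dt}\int_\Om T\varphi\,dxdz
=\int_\Om T\big(u\cdot\nabla\varphi+\kappa\Dh\varphi\big)\,dxdz
-\kappa\int_\Om|\nh\eta|^2(\pp_z\varphi)^\eta\,dxds .
\]
This identity passes to the limit in the construction above. It expresses
\eqref{EQ-4} in flux form, with no flux through the top or the bottom.
\end{remark}

\end{document}
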